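# Sharp tail bounds for arbitrary norms from one-dimensional marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** How large can a norm of a random vector be, given bounds on its one-dimensional marginals? We prove three results.

1. We replace Bahmani's implicit bound for general norms by an explicit bound. It holds under more general hypotheses and is optimal in all its parameters, up to constants.
2. We prove a variational inequality for every random vector, with the exact constant. It requires no aggregating distribution, and Gaussian vectors attain equality.
3. We answer a question of Latała and Nayar on the best constant comparing weak and strong $p$-th moments. The answer is negative for every $p>2$ that is not an even integer, and positive for $p=4,6$.

## 1. Previous and new results

Throughout, $\|\cdot\|$ is a norm on $\mathbb R^d$, with dual norm $\|\cdot\|_*$ and dual unit ball $B_*$. The Euclidean norm is $|\cdot|$, and $\theta$ is uniform on $S^{d-1}$. For $\Sigma\succeq0$, let $|u|_\Sigma=(u^\top\Sigma u)^{1/2}$ and $G_\Sigma\sim N(0,\Sigma)$.

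### Previous results

Bahmani [1, Lemma 1] proved that for any aggregating distribution $P_0$,
$$\mathbb E\|X\|^p\le \frac{\int \mathbb E|\langle u,X\rangle|^p\,dP_0(u)}{\inf_{\|x\|=1}P_0\{u:|\langle u,x\rangle|\ge1\}}.\tag{1}$$
His theorem for general norms [1, Theorem 2] applies (1) to sub-gamma marginals and gives an implicit bound. After rescaling $\Sigma$, its hypothesis implies the case $h(p)=bp$ of
$$\|\langle u,X\rangle\|_{L_p}\le \sqrt p\,|u|_\Sigma+h(p)\|u\|_*\qquad(u\in\mathbb R^d,\ p\ge2).\tag{2}$$
We measure the Gaussian part by numbers $\sigma,w$ with
$$\sup_{u\in B_*}|u|_\Sigma\le\sigma,\qquad \mathbb E\|G_\Sigma\|\le w.\tag{3}$$

For $h(p)=bp$, mixed-tail generic chaining (Talagrand [2], Dirksen [3]) gives, with probability at least $1-e^{-t}$,
$$\|X\|\lesssim w+\sigma\sqrt t+b(d+t).\tag{4}$$

Let $C_{d,p}$ be the least constant such that, for all $X$ and all $T\subset\mathbb R^d$,
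$$\Big\|\sup_{u\in T}|\langle u,X\rangle|\Big\|_{L_p}\le C_{d,p}\sup_{u\in T}\|\langle u,X\rangle\|_{L_p}.$$
Latała and Nayar [4] proved that for integers $k\ge1$ and $2k\le p\le 2k+2$,
$$C_{d,p}\le\binom{d+k-1}{k}^{1/(2k)}\le 2\sqrt e\,\sqrt{1+d/p}.\tag{5}$$
The Euclidean sphere gives $C_{d,p}\ge S_{d,p}:=\|\theta_1\|_{L_p}^{-1}$. They asked whether equality holds [4, §4]. Equivalently, does $\ell_2^d$ have the largest $p$-summing constant among $d$-dimensional normed spaces?

Recent dimension-free comparisons require sub-Gaussian marginals [5] or log-concavity [6]. The analogue of [5] for sub-gamma marginals fails [7].

### New results

Assume that $h:[2,\infty)\to(0,\infty)$ satisfies $h(2p)\le\kappa h(p)$ and that $h(p)/\sqrt p$ is nondecreasing. This includes $h(p)=bp^\gamma$ for every $\gamma\ge1/2$, so exponential moments need not exist.

**Theorem 1.** For $t\ge2$, put
$$R=\min\Big\{\sigma\sqrt d,\ \inf_{q\ge2}\big[h(q)+w\sqrt{d/q}\,\big]\Big\},\qquad Q=w+\sigma\sqrt t+h(t)\sqrt{1+d/t}+R.$$

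(a) Under (2) and (3), $\mathbb P(\|X\|>C_\kappa Q)\le e^{-t}$.

(b) For every such $h$ and $t$, every $d\ge2$, and all $0<\sigma\le w\le\sigma\sqrt d$, there are a norm, a matrix $\Sigma$ and a symmetric $X$ satisfying (2) and (3) with $\mathbb P(\|X\|\ge c_\kappa Q)>e^{-t}$.

In Bahmani's sub-gamma setting, the optimal bound is therefore
$$w+\sigma\sqrt t+b\,(t+\sqrt{dt})+\min\{\sigma\sqrt d,\ (b\,d\,w^2)^{1/3}\}.\tag{6}$$
Up to constants, this never exceeds (4) or the bound given by (5). Section 2.4 gives a norm for which (6) is $O(d^{1/6})$, while (4) and (5) give order $d^{1/2}$, and (1) gives at least $c\,d^{1/4}/\sqrt{\log d}$ for every $p$ and $P_0$.

The next result is an exponential counterpart of (1) with the exact constant.

**Theorem 2.** For every random vector $X$ in $\mathbb R^d$ and every $0\le\rho<1$,
$$\mathbb E\left[\sup_{u\in\mathbb R^d}\frac{e^{\rho\langle u,X\rangle}}{\mathbb E\cosh\langle u,X\rangle}\right]\le(1-\rho^2)^{-d/2}.\tag{7}$$
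Ratios with infinite denominator are read as zero. Equality holds for nondegenerate centered Gaussian vectors.

In particular, for every norm,
$$\mathbb Ee^{\rho\|X\|}\le(1-\rho^2)^{-d/2}\sup_{u\in B_*}\mathbb E\cosh\langle u,X\rangle.\tag{8}$$
Summing (5) over even moments bounds $\mathbb E\cosh(\rho\|X\|)$ with the factor $(1-\rho^2)^{-d}$, the square of ours. For the Euclidean norm, the exponent $d/2$ follows from spherical averaging [8].

**Corollary 3.** Let $\psi:[0,\infty)\to[0,\infty]$ satisfy $\psi(0)=0$, and set
$$J_d(r)=\sup_{\lambda\ge0,\ 0\le\rho<1}\Big[\lambda\rho r-\psi(\lambda)+\frac d2\log(1-\rho^2)\Big].$$
If $\mathbb E\cosh(\lambda\langle u,X\rangle)\le Ke^{\psi(\lambda)}$ for all $u\in B_*$ and $\lambda\ge0$, then
$$\mathbb P(\|X\|\ge r)\le Ke^{-J_d(r)}.$$
For $K=2$, $d\ge2$ and $r>0$, the supremum over all norms and all such $X$ satisfies
$$e^{-J_{d-1}(r)}\le\sup\mathbb P(\|X\|\ge r)\le2e^{-J_d(r)}.$$

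Thus, for every profile $\psi$, the worst-case tail is determined up to a factor of two and a shift of the dimension by one. For $\psi(\lambda)=\lambda^2/2$ and $K=1$, the variable $\|X\|^2$ obeys the exact Chernoff bound of $\chi^2_d$, whatever the norm.

**Theorem 4.**

(a) $C_{d,p}=S_{d,p}$ for $p=4,6$. That is,
$$C_{d,4}^4=\frac{d(d+2)}3,\qquad C_{d,6}^6=\frac{d(d+2)(d+4)}{15}.$$

(b) $C_{d,p}>S_{d,p}$ for every $d\ge2$ and every $p>2$ that is not an even integer.

**Scope.** Optimality here means optimality over all norms with the given parameters. A particular norm can admit better bounds. We do not determine $C_{d,p}$ for even $p\ge8$.

## 2. Proof of Theorem 1

Implicit constants in this section depend only on $\kappa$.

### 2.1 Upper bound

We stop generic chaining early and apply (5) to the remainder.

Talagrand's majorizing measure theorem [2] provides sets $T_j\subset B_*$ with $|T_j|\le2^{2^j}$ and maps $\pi_j:B_*\to T_j$ such that
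$$\sup_{u\in B_*}\sum_{j\ge0}2^{j/2}|u-\pi_j(u)|_\Sigma\le Cw.\tag{9}$$
Fix $q\ge2$. Let $j_0$ and $J$ be the least integers with $2^{j_0}\ge t$ and $2^J\ge\max(q,t)$. Write
$$u=\pi_{j_0}(u)+\sum_{j=j_0+1}^J\big(\pi_j(u)-\pi_{j-1}(u)\big)+\big(u-\pi_J(u)\big).$$

At each level $j\in[j_0,J]$, the corresponding summand $v$ takes at most $4^{2^j}$ values, all with $\|v\|_*\le2$. Apply (2) with $p=2^j$, Markov's inequality and a union bound. All these summands satisfy
$$|\langle v,X\rangle|\le8e\big(2^{j/2}|v|_\Sigma+2h(2^j)\big)$$
outside an event of probability at most $\sum_{j\ge j_0}(2e)^{-2^j}\le2(2e)^{-t}$. Since $h(2^j)$ grows at least geometrically, (9) then gives
$$\sup_{u\in B_*}|\langle\pi_J(u),X\rangle|\lesssim\sigma\sqrt t+w+h(t)+h(q).$$

Each remainder $v=u-\pi_J(u)$ has $\|v\|_*\le2$ and $|v|_\Sigma\le Cw2^{-J/2}$. Apply (5) with $p=t$ to the set of remainders. Outside an event of probability at most $(2e)^{-t}$,
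$$\sup_v|\langle v,X\rangle|\lesssim\sqrt{1+d/t}\,\big(\sqrt t\,w2^{-J/2}+h(t)\big)\le w+w\sqrt{d/q}+h(t)\sqrt{1+d/t}.$$
The total failure probability is at most $3(2e)^{-t}\le e^{-t}$. Optimizing over $q$ gives the second option in $R$. Applying (5) directly to $B_*$ gives the first. This proves (a).

### 2.2 A finite imitation of the sphere

Let $d\ge2$, and define $L_k$ by
$$e^{-L_k}=\mathbb E\theta_1^{2k}=\prod_{i=0}^{k-1}\frac{1+2i}{d+2i}.$$
Then $L_1=\log d$, $L_k\le k\log d$, $L_{k+1}\le2L_k$, and $L_k\uparrow\infty$. Since $(2j-1)!!\le j^j$, we have
$$\|\theta_1\|_{L_p}\le\|\theta_1\|_{L_{2\lceil p/2\rceil}}\le\min\{1,\sqrt{p/d}\}\qquad(p\ge2).\tag{10}$$

The tensors $x^{\otimes2k}$ with $|x|=1$ lie in an affine hyperplane of the space of symmetric tensors. By Carathéodory's theorem, there is a symmetric random unit vector $V$ with $\mathbb EV^{\otimes2k}=\mathbb E\theta^{\otimes2k}$, supported on points $\pm v_1,\dots,\pm v_N$, where
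$$N\le\binom{d+2k-1}{2k}=\prod_{i=0}^{2k-1}\frac{d+i}{1+i}\le e^{2L_k}.$$
The last inequality holds because the factors decrease in $i$.

As $|V|=1$, the lower even moments of $V$ and $\theta$ also agree. Hence
$$\|\langle u,V\rangle\|_{L_p}\le\begin{cases}\sqrt{p/d}\,|u|,&2\le p\le2k,\\ e^{-L_k/p}|u|,&p\ge2k.\end{cases}\tag{11}$$

Define the norm $\|x\|_V=\max_i|\langle v_i,x\rangle|$. Then $\|V\|_V=1$, and its dual norm dominates $|\cdot|$. If $L_k\ge2$, the Gaussian maximal inequality gives
$$\mathbb E\|G_I\|_V\le\sqrt{2\log(2N)}\le3\sqrt{L_k}.\tag{12}$$

### 2.3 Lower bound

It suffices to attain each term of $Q$ separately. The doubling condition gives $h(s)\le\kappa(s/p)^{\log_2\kappa}h(p)$ for $s\ge p$. Consequently,
$$h(s)e^{-s/(2p)}\lesssim h(p)\qquad(s,p\ge2).\tag{13}$$

*The terms $w$ and $\sigma\sqrt t$.* Use the Euclidean norm and $X=G_\Sigma$, where $\Sigma$ is $\sigma^2$ times an orthogonal projection of rank $j=\lfloor w^2/\sigma^2\rfloor$. Conditions (2) and (3) hold. The variable $|X|=\sigma\chi_j$ exceeds $cw$ with probability at least $1/2$. It exceeds $c\sigma\sqrt t$ with probability greater than $e^{-t}$.

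*The term $h(t)\sqrt{1+d/t}$.* Use the Euclidean norm, $\Sigma=0$, and
$$X=c\,h(t)\sqrt{1+d/t}\;\theta\,\mathbf 1_E,$$
where $E$ is an independent event of probability $e^{-t/2}$. By (10), for $|u|=1$,
$$\|\langle u,X\rangle\|_{L_p}\le c\sqrt2\,h(t)e^{-t/(2p)}\sqrt{\frac{p(t+d)}{t(p+d)}}.$$
For $p\ge t$, the square root is at most $\sqrt{p/t}$, and $h(t)\sqrt{p/t}\le h(p)$. For $p\le t$, it is at most one and (13) applies. So (2) holds for small $c$.

*The term $R$.* Let $L_*$ be the first $L_k$ that is at least $2$. Then $L_*\le\max(4,\log d)$.

If $h(L_*)>w\sqrt{d/L_*}$, then
$$R\le2h(L_*)\lesssim h(t)\sqrt{1+d/t},$$
and the previous example suffices. The last inequality is immediate for $t\ge L_*$. For $t<L_*$, it follows from $L_*^{\log_2\kappa}\lesssim\sqrt{1+d/L_*}$.

Otherwise, take the largest $k$ for which $L=L_k$ satisfies $h(L)\le w\sqrt{d/L}$. Choosing $q=L_{k+1}$ shows that $R\le2\kappa h(L)$. Use the norm $\|\cdot\|_V$ and
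$$X=cRV,\qquad\Sigma=\operatorname{Cov}(X)=\frac{c^2R^2}{d}I.$$
For small $c$, (11) and (13) give (2). Condition (3) holds because $cR/\sqrt d\le\sigma$ and, by (12),
$$\mathbb E\|G_\Sigma\|_V\le3cR\sqrt{L/d}\le6c\kappa w\le w.$$
Finally, $\|X\|_V=cR$ almost surely. ∎

### 2.4 A polynomial gap from the earlier bounds

Let $d$ be large, $k=\lceil\sqrt d\rceil$ and $L=L_k$. On $\mathbb R\oplus\mathbb R^d$, take
$$\|(s,x)\|=\max(|s|,\|x\|_V),\qquad\Sigma=1\oplus L^{-1}I,\qquad h(p)=p/\sqrt d,\qquad t=2.$$
Then (3) holds with $\sigma=1$ and $w=4$. Our bound (6) is $O(d^{1/6})$, whereas (4) and (5) give order $\sqrt d$.

Now insert (2) into (1), with any $p$ and $P_0$. The resulting bound applies to every vector that satisfies (2) at that single exponent.

- For $p\ge2k$, one such vector is $(\pm\sqrt p,0)$.
- For $p\le2k$, one such vector is $(0,\sqrt{d/L}\,V)$, by (11).

The bound is therefore at least $\min\{\sqrt{2k},\sqrt{d/L}\}\gtrsim d^{1/4}/\sqrt{\log d}$.

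## 3. Proofs of Theorem 2 and Corollary 3

Write $I$ for mutual information and $D$ for relative entropy, and set
$$g(\rho)=-\frac d2\log(1-\rho^2).$$

**Lemma 5.** Let $\alpha$ be a finitely supported probability measure on $\mathbb R^d$ with mean $a$, and let $0\le\rho<1$. There is a pair $(X,X')$, with both marginals $\alpha$, such that
$$\mathbb E[X'\mid X]=\rho X+(1-\rho)a\tag{14}$$
and $I(X;X')\le g(\rho)$.

Zou, Chen, Özgür and Wang [9] recently obtained this information bound under a constraint on the cross-covariance. We need the pointwise identity (14), because the maximizing $u$ in (7) depends nonlinearly on $X$. The perturbation below is a discrete step of Eldan's stochastic localization [10].

**Proof.** Fix a finite set $S\subset\mathbb R^d$. For a law $\alpha$ on $S$, let $F(\alpha,\rho)$ be the least mutual information among self-couplings of $\alpha$ satisfying (14). These couplings form a compact set, which contains
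$$\gamma^0_{\alpha,\rho}=\rho\operatorname{diag}(\alpha)+(1-\rho)\,\alpha\otimes\alpha.$$
So the minimum is attained. It is zero if $\rho=0$ or if $\alpha$ is a point mass.

*Step 1: $F$ is upper semicontinuous.* Write an optimal coupling as $\gamma^0_{\alpha,\rho}+\Delta$. The matrix $\Delta$ has zero row and column sums, satisfies $\sum_{x'}\Delta(x,x')x'=0$ for each $x$, and vanishes outside $(\operatorname{supp}\alpha)^2$.

For $0<s<1$, the matrix $\gamma^0_{\alpha,\rho}+s\Delta$ is strictly positive on $(\operatorname{supp}\alpha)^2$. Hence $\gamma^0_{\beta,r}+s\Delta$ is admissible for all $(\beta,r)$ near $(\alpha,\rho)$. Mutual information is continuous on laws on $S^2$. Letting $(\beta,r)\to(\alpha,\rho)$ and then $s\uparrow1$ proves the claim.

*Step 2: a maximal violation.* Fix $\rho_0<1$ and $\delta>0$. By Step 1,
$$M=\max_{\alpha,\ 0\le\rho\le\rho_0}\big[F(\alpha,\rho)-g(\rho)-\delta\rho\big]$$
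is attained at some $(\alpha,\rho)$. It suffices to show that $M\le0$.

Suppose that $M>0$. Then $\rho>0$, and the affine hull of $\operatorname{supp}\alpha$ has dimension $k\in[1,d]$. Condition (14) is affine invariant. We may therefore identify this hull with $\mathbb R^k$ so that $\alpha$ has mean zero and identity covariance.

*Step 3: a competing coupling.* For small $\varepsilon>0$, define $\rho'\in(0,\rho)$ by
$$\rho=\rho'+(1-\rho')\varepsilon^2/k.$$
Let $Z=(i,s)$ be uniform on $\{1,\dots,k\}\times\{\pm1\}$, and set
$$\alpha_Z(x)=(1+\varepsilon sx_i)\,\alpha(x).$$
This is a probability measure with mean $a_Z=\varepsilon se_i$.

Given $Z$, draw $(X,X')$ from an optimal coupling for $(\alpha_Z,\rho')$. Both unconditional marginals are $\alpha$. Moreover,
$$\mathbb P(Z=(i,s)\mid X)=\frac{1+\varepsilon sX_i}{2k},\qquad\mathbb E[a_Z\mid X]=\frac{\varepsilon^2}{k}X.$$
Thus $\mathbb E[X'\mid X]=\rho X$, and the pair is admissible for $(\alpha,\rho)$.

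*Step 4: its information cost.* Expanding in entropies gives
$$I(X;X')=I(X;X'\mid Z)+I(X;Z)+I(X';Z)-I((X,X');Z).\tag{15}$$
The first term is at most $M+g(\rho')+\delta\rho'$.

Expectations below include the random pair $(i,s)$. Error constants may depend on $\alpha$ and $\rho$. The definition of $\alpha_Z$, together with (14) for $(\alpha_Z,\rho')$, gives
$$\mathbb E\,sX_i=\mathbb E\,sX_i'=\varepsilon,\qquad\mathbb EX_i^2=\mathbb E(X_i')^2=1+O(\varepsilon),\qquad\mathbb EX_iX_i'=\rho+O(\varepsilon).$$
Therefore
$$I(X;Z)=I(X';Z)=\mathbb E\log(1+\varepsilon sX_i)=\frac{\varepsilon^2}{2}+O(\varepsilon^3).$$

For the last term of (15), compare the conditional law of $Z$ with the probability kernel
$$\frac1{2k}\Big(1+\frac{\varepsilon s(x_i+x_i')}{1+\rho}\Big).$$
Nonnegativity of relative entropy yields
$$I((X,X');Z)\ge\mathbb E\log\Big(1+\frac{\varepsilon s(X_i+X_i')}{1+\rho}\Big)=\frac{2\varepsilon^2}{1+\rho}-\frac{\varepsilon^2}{1+\rho}+O(\varepsilon^3).$$

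Substituting into (15), we obtain
$$M+g(\rho)+\delta\rho=F(\alpha,\rho)\le M+g(\rho')+\delta\rho'+\frac{\rho\,\varepsilon^2}{1+\rho}+O(\varepsilon^3).$$
On the other hand,
$$\rho-\rho'=\frac{(1-\rho)\varepsilon^2}{k}+O(\varepsilon^4),\qquad g(\rho)-g(\rho')=\frac dk\cdot\frac{\rho\,\varepsilon^2}{1+\rho}+O(\varepsilon^4).$$
Since $k\le d$, it follows that $\delta(1-\rho)\varepsilon^2/k\le O(\varepsilon^3)$. This is a contradiction. ∎

**Proof of Theorem 2.** Multiplying $X$ by an independent random sign does not change (7). So assume that its law $m$ is symmetric.

First suppose that $m$ has finite support. Put
$$\Lambda(u)=\log\int e^{\langle u,x\rangle}\,dm(x),\qquad f(x)=\sup_u\big[\rho\langle u,x\rangle-\Lambda(u)\big].$$
The function $f$ is even. It is finite on the support, because $\Lambda(u)\ge\max\{0,\langle u,x\rangle+\log m(x)\}$.

The left side of (7) is $A=\int e^f\,dm$. The probability measure $\alpha=e^fm/A$ is symmetric and hence centered. Apply Lemma 5 to $\alpha$, and let $\gamma_x$ be the conditional law of $X'$ given $X=x$. Its mean is $\rho x$. The Gibbs variational inequality gives, for every $u$,
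$$\rho\langle u,x\rangle-\Lambda(u)\le D(\gamma_x\|m).$$
Take the supremum over $u$ and integrate against $\alpha$:
$$\int f\,d\alpha\le I(X;X')+D(\alpha\|m)\le g(\rho)+\int f\,d\alpha-\log A.$$
Thus $\log A\le g(\rho)$, which is (7).

For general $m$, restrict the supremum to finitely many $u$ with finite denominators. Apply the finite case to symmetrized empirical measures, and pass to the limit by the strong law of large numbers. The supremum of a family of continuous functions on $\mathbb R^d$ equals that of a countable subfamily. Monotone convergence therefore gives (7).

For a standard Gaussian vector, the supremum in (7) is $e^{\rho^2|X|^2/2}$, whose mean is $(1-\rho^2)^{-d/2}$. Linear invariance gives the other Gaussian cases. ∎

**Proof of Corollary 3.** For the upper bound, apply (8) to $\lambda X$, use Markov's inequality, and optimize over $\lambda$ and $\rho$.

For the lower bound, we claim that for $s\ge0$,
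$$\phi(s):=\log\mathbb Ee^{s\theta_1}\le\sup_{0\le\rho<1}\Big[s\rho+\frac{d-1}2\log(1-\rho^2)\Big].\tag{16}$$
The radial function $y\mapsto\mathbb Ee^{\langle y,\theta\rangle}$ equals its own Laplacian. Together with the convexity of $\phi$, this gives
$$0\le\phi''=1-(\phi')^2-(d-1)\phi'/s.$$
Hence $\phi'(s)$ is at most the positive root of $1-\rho^2=(d-1)\rho/s$. That root is the maximizer in (16), and so is the derivative of its right side. Both sides vanish at zero, which proves (16).

Now use the Euclidean norm and $X=r\theta\mathbf 1_E$, where $E$ is an independent event of probability $e^{-J_{d-1}(r)}$. For $|u|\le1$,
$$\mathbb E\cosh(\lambda\langle u,X\rangle)\le1+e^{\phi(\lambda r)-J_{d-1}(r)}\le1+e^{\psi(\lambda)}\le2e^{\psi(\lambda)}.\qquad∎$$

## 4. Proof of Theorem 4

### 4.1 The exponents 4 and 6

The case $d=1$ is trivial, so let $d\ge2$. By [4, §2], we may assume that $T$ is finite and that $X$ takes finitely many values $x_i$, with probabilities $q_i$.

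Choose $u_i\in T$ maximizing $|\langle u,x_i\rangle|$, and discard the indices for which the maximum is zero. Put
$$M=\sum_iq_i\langle u_i,x_i\rangle^p,\qquad P_i=\frac{q_i\langle u_i,x_i\rangle^p}{M},\qquad A_{il}=\frac{\langle u_l,x_i\rangle}{\langle u_i,x_i\rangle},$$
and let $m_j=\sum_{i,l}P_iP_lA_{il}^j$. Then
$$m_p\le M^{-1}\sup_{u\in T}\mathbb E\langle u,X\rangle^p.$$
It therefore suffices to prove $m_p\ge\mathbb E\theta_1^p$. For Gram matrices this is Sidelnikov's inequality [11]. Our matrix $A$ has unit diagonal and rank at most $d$, but need not be symmetric.

Following [4], we use Hadamard powers. The matrix $K_j=(\sqrt{P_iP_l}\,A_{il}^j)$ satisfies
$$\operatorname{tr}K_j=1,\qquad\operatorname{rank}K_j\le N_j:=\binom{d+j-1}{j},\qquad\langle K_j,K_n\rangle_{\rm HS}=m_{j+n}.$$
In particular, $m_2\ge1/d$. The gain over [4] comes from showing that the singular values of $K_2$ and $K_3$ cannot be evenly spread.

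Let $K$ have trace one, rank at most $N$, and singular values $s_1\ge s_2\ge\cdots$. Let $L\ne0$ have rank at most $r<N$, and put $x=(r\sum_{i\le r}s_i^2)^{1/2}$. Von Neumann's trace inequality gives
$$x\ge\sqrt r\,\frac{\langle K,L\rangle_{\rm HS}}{\|L\|_{\rm HS}}.$$
Since $\sum_is_i\ge1$ and $\sum_{i\le r}s_i\le x$, Cauchy–Schwarz gives
$$\|K\|_{\rm HS}^2\ge f_{r,N}(x):=\frac{x^2}{r}+\frac{(1-x)_+^2}{N-r}.$$
The function $f_{r,N}$ is nondecreasing on $[r/N,\infty)$.

*The case $p=4$.* Take $K=K_2$, $L=K_0$ and $r=1$, and write $f=f_{1,N_2}$. Then $x\ge m_2\ge1/d\ge1/N_2$, so
$$m_4\ge f(m_2)\ge f(1/d)=\frac3{d(d+2)}.\tag{17}$$
This inequality holds for any probability weights $P_i$.

*The case $p=6$.* The function $f(y)/\sqrt y$ is nondecreasing for $y\ge1/d$. This is clear for $y\ge1$. For $1/d\le y\le1$, the identity $N_2-1=(d-1)(d+2)/2$ gives
$$2yf'(y)-f(y)=3y^2-\frac{(1-y)(1+3y)}{N_2-1}\ge y^2\Big(3-\frac{2(d+3)}{d+2}\Big)>0.$$
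Now take $K=K_3$, $L=K_1$ and $r=d$. By (17),
$$x\ge\frac{\sqrt d\,m_4}{\sqrt{m_2}}\ge d\,f(1/d)=\frac3{d+2}\ge\frac d{N_3}.$$
Since $N_3-d=d(d-1)(d+4)/6$, we conclude that
$$m_6\ge\frac9{d(d+2)^2}+\frac{6(d-1)}{d(d+2)^2(d+4)}=\frac{15}{d(d+2)(d+4)}.$$
This proves (a).

### 4.2 Exponents that are not even integers

We use the fact, familiar from the study of $p$-frame energies [12], that the kernel $|\langle x,y\rangle|^p$ has a negative eigenvalue. For a spherical harmonic $H$ of degree $2j$ and $|y|=1$, the Funk–Hecke formula reads
$$\mathbb E\big[|\langle\theta,y\rangle|^pH(\theta)\big]=S_{d,p}^{-p}\,\tau H(y),\qquad\tau=\prod_{i=0}^{j-1}\frac{p-2i}{p+d+2i}.$$
Take $j=\lfloor p/2\rfloor+2$, so that $\tau<0$, and normalize $\mathbb EH(\theta)^2=1$.

For small $\varepsilon>0$, let $X$ have density $1+\varepsilon H$ on the sphere. Then
$$W(y):=\mathbb E|\langle y,X\rangle|^p=S_{d,p}^{-p}\big(1+\varepsilon\tau H(y)\big).$$
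Let $T=\{y/W(y)^{1/p}:|y|=1\}$. Every $u\in T$ has $\mathbb E|\langle u,X\rangle|^p=1$. Choosing $y=X$ in the supremum over $T$ gives
$$C_{d,p}^p\ge\mathbb E\frac1{W(X)}=S_{d,p}^p\,\mathbb E\frac{1+\varepsilon H(\theta)}{1+\varepsilon\tau H(\theta)}=S_{d,p}^p\big(1+\varepsilon^2\tau(\tau-1)+O(\varepsilon^3)\big).$$
Since $\tau(\tau-1)>0$, this exceeds $S_{d,p}^p$ for small $\varepsilon$. ∎

## References

1. S. Bahmani, *Variational tail bounds for norms of random vectors and matrices*, arXiv:2503.17300.
2. M. Talagrand, *Upper and Lower Bounds for Stochastic Processes*, Springer, 2014, Chapter 2.
3. S. Dirksen, *Tail bounds via generic chaining*, Electron. J. Probab. 20 (2015).
4. R. Latała and P. Nayar, *Hadamard products and moments of random vectors*, Adv. Math. 375 (2020), 107414.
5. R. van Handel, *On the subgaussian comparison theorem*, preprint, 2025.
6. H. Zhang, *Weak and strong moments of log-concave measures*, arXiv:2611.18867.
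7. E. M. Khribch and B.-E. Chérief-Abdellatif, *Convex-order comparison under Bernstein moment bounds: sharp constants and dimensional obstructions*, arXiv:2609.02398.
8. Z. Liu, S. Power and Y. Chen, *A new proof of sub-Gaussian norm concentration inequality*, preprint, 2025.
9. J. Zou, J. Chen, A. Özgür and J. Wang, *A self-coupling Gaussian extremal inequality for information-constrained optimal transport with applications to rate-distortion-perception*, arXiv:2610.25041.
10. R. Eldan, *Thin shell implies spectral gap up to polylog via a stochastic localization scheme*, Geom. Funct. Anal. 23 (2013), 532–569.
11. V. M. Sidelnikov, *New bounds for densest packing of spheres in $n$-dimensional Euclidean space*, Math. USSR Sb. 24 (1974).
12. D. Bilyk, A. Glazyrin, R. Matzke, J. Park and O. Vlasiuk, *Energy on spheres and discreteness of minimizing measures*, J. Funct. Anal. 280 (2021).
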